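\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\polyn}{n^{\Oh(1)}}
\newcommand{\ECP}{\textup{\textsc{ECP}}}
\newcommand{\ECPa}{\textup{\textsc{ECP}/$\alpha$}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bfx}{\mathbf{x}}
\DeclareMathOperator{\ecp}{ecp}

\title{Edge Clique Partition Beyond Independence: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partitioning the edges of a graph $G$ without isolated vertices into cliques
takes at least $\alpha(G)$ cliques, where $\alpha(G)$ is the independence
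number. Fomin, Golovach, Sagunov, and Simonov proved that a partition into at
most $\alpha(G)+k$ cliques, if there is one, can be found in
$2^{\Oh(k^{3/2}\log k)}\cdot\polyn$ time. The longest part of their proof is a
structural analysis that identifies all large cliques of a solution in advance.

We give a short proof of the same theorem that needs no such analysis. Our
algorithm first tries to use every simplicial clique. If the remaining edges
need too many cliques, then an induced subgraph on $\Oh(k^4)$ vertices already
shows this, and one of the simplicial cliques with two vertices in that
subgraph must be given up. The proof is elementary and self-contained.
\end{abstract}

\section{Introduction}

The \textsc{Edge Clique Partition} (\ECP) problem asks, for a graph and an
integer $p$, for at most $p$ cliques such that every edge lies in exactly one
of them. It is fixed-parameter tractable (FPT) in $p$~\cite{MR,FIR}, but $p$ is
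rarely small. Indeed, if $G$ has no isolated vertices, then every vertex of an
independent set needs a clique of its own, so at least $\alpha(G)$ cliques are
required. Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS} therefore proposed
to take the excess over this bound as the parameter.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{Edge Clique Partition Above Independent Set} (\ECPa), with parameter $k$

\smallskip
\emph{Input:} An $n$-vertex graph $G$ with no isolated vertex, and an integer
$k\ge 0$.

\emph{Task:} Partition the edges of $G$ into at most $\alpha(G)+k$ cliques, or
report that this is impossible.}}
\end{center}

\subsection{Our Results}

We give a new proof of Theorem~1 of~\cite{FGSS}, with the same running time.
As in that paper, the algorithm is deterministic and is not given $\alpha(G)$.

\begin{restatable}{theorem}{Main}\label{thm:main}
There is an algorithm that, given an instance $(G,k)$ of \ECPa, runs in
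$2^{\Oh(k^{3/2}\log k)}\cdot\polyn$ time and either outputs $\alpha(G)$ and an
edge clique partition of $G$ of size at most $\alpha(G)+k$, or correctly
reports that no such partition exists.
\end{restatable}

A solution uses all but at most $k$ of the simplicial cliques of $G$, and the
difficulty is to find the exceptions. One keeps a family $\cF$ of simplicial
cliques and tries to partition the graph $Q$ of the edges that $\cF$ leaves
uncovered. If this fails, one needs a short list of members of $\cF$ that
contains an exception.

In~\cite{FGSS}, the list is short because $Q$ is made small. For this, all
cliques of size at least $6k+1$ in a solution are determined beforehand, using
the de Bruijn--Erd\H{o}s theorem~\cite{dBE} and the critical cliques of several
auxiliary graphs (Lemma~4 and Claims~1--3 there; we follow the numbering of the
arXiv version).

Our observation is that $Q$ does not have to be small. When $Q$ needs too many
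cliques, so does an induced subgraph $Q[X]$ with $|X|=\Oh(k^4)$
(Lemma~\ref{lem:kernel}). Giving up cliques that have at most one vertex in $X$
leaves $Q[X]$ unchanged, so some exception has two vertices in $X$
(Lemma~\ref{lem:branch}). These two short lemmas replace the whole treatment of
large cliques. The count of twin classes behind the first one also lets us
compute $\alpha(G)$ by brute force, in place of the dynamic programming
of~\cite{FGSS}.

\subsection{Related Work}

Clique partitions go back to de Bruijn and Erd\H{o}s~\cite{dBE} and to
Erd\H{o}s, Goodman, and P\'osa~\cite{EGP}. Mujuni and Rosamond~\cite{MR} gave a
kernel with $p^2$ vertices for \ECP. Feldmann, Issac, and Rai~\cite{FIR} solved
\ECP{} in $2^{\Oh(p^{3/2}\log p)}\cdot\polyn$ time by refining a
linear-algebraic method of Chandran, Issac, and Karrenbauer~\cite{CIK}.

The closest work is~\cite{FGSS}, and several of our ingredients come from it.
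These are Lemma~\ref{lem:count}, the deletion of simplicial cliques when
computing $\alpha(G)$, and the plan of giving up simplicial cliques by
branching. The counting in Lemma~\ref{lem:branch} adapts an argument in their
Claim~5, where $X$ is the whole vertex set of $Q$. Their results on edge clique
\emph{covers} are not considered here.

Shrinking twin classes is a standard reduction, used for the weighted version
of \ECP{} in~\cite{FIR}. The kernel in Lemma~\ref{lem:kernel} is larger than
that of~\cite{MR}; what we need is that it is an induced subgraph of the input.
Branching on a small induced obstruction is also a standard technique, see
Cai~\cite{Cai}. Our contribution is to combine the two so that the large
cliques of a solution need not be found in advance.

\subsection{Organization of the Paper}

Section~\ref{sec:defs} fixes notation and proves two counting lemmas.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}. As in~\cite{FGSS}, the
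algorithm of~\cite{FIR} is used there as a subroutine. It is the only outside
result we need, and for completeness Section~\ref{sec:ecp} gives a short proof
of it.

\section{Definitions and Preliminaries}\label{sec:defs}

\noindent\textbf{Graphs.}
All graphs are finite and simple. We write $N_G[v]$ for the closed neighborhood
of $v$ and $G[X]$ for the subgraph induced by $X$. Vertices with equal closed
neighborhoods are \emph{twins}. The resulting equivalence classes, the
\emph{twin classes}, are cliques.

A clique \emph{covers} the edges between its vertices. An \emph{edge clique
partition}, or simply a \emph{partition}, of $G$ is a family of cliques that
covers every edge exactly once, and $\ecp(G)$ is the least size of such a
family. Cliques with fewer than two vertices are always dropped from a
partition. Intersecting the cliques of a partition of $G$ with $X$ gives a
partition of $G[X]$, so $\ecp(G[X])\le\ecp(G)$. If a vertex $v$ lies in exactly
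one clique of a partition, then that clique is $N_G[v]$.

\medskip\noindent\textbf{Simplicial cliques.}
Fix an instance $(G,k)$ of \ECPa{} and write $\alpha=\alpha(G)$. A
\emph{solution} is a partition of $G$ of size at most $\alpha+k$. A clique is
\emph{simplicial} if it equals $N_G[v]$ for some vertex $v$. Let $\cS$ be the
family of simplicial cliques, which is found in polynomial time by testing each
vertex. For each $S\in\cS$, fix a vertex $v_S$ with $N_G[v_S]=S$.

Every clique that contains $v_S$ is a subset of $S$. If $v_S$ and $v_T$ are
equal or adjacent, this gives $S\subseteq T$ and $T\subseteq S$. Hence the
vertices $v_S$ form an independent set of size $|\cS|$, and $|\cS|\le\alpha$.

\medskip
The first lemma says that a solution consists mostly of simplicial cliques.

\begin{lemma}[\cite{FGSS}]\label{lem:count}
Every solution $\cP$ satisfies $|\cP\cap\cS|\ge\alpha-k$, and hence
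$|\cP\setminus\cS|\le 2k$.
\end{lemma}

\begin{proof}
Let $I$ be a maximum independent set. Each vertex of $I$ lies in some clique of
$\cP$, and no clique contains two of them. Since $|\cP|\le|I|+k$, at least
$\alpha-k$ vertices of $I$ lie in exactly one clique of $\cP$. Their closed
neighborhoods are distinct members of $\cP\cap\cS$.
\end{proof}

The second lemma concerns graphs that have a small partition.

\begin{lemma}\label{lem:twins}
Let $\cP$ be a partition of a graph $Q$ with $|\cP|\le p$. Then
\begin{itemize}
\item[(i)] at most $\binom p2$ vertices lie in two or more cliques of $\cP$,
and
\item[(ii)] the non-isolated vertices of $Q$ form at most $p^2$ twin classes.
\end{itemize}
\end{lemma}

\begin{proof}
Two cliques of $\cP$ share at most one vertex, which gives (i). Every other
non-isolated vertex lies in exactly one clique, so its closed neighborhood is a
member of $\cP$. Thus there are at most $\binom p2+p\le p^2$ classes.
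\end{proof}

\section{Clique Partition above Independent Set}\label{sec:main}

We state the subroutine, prove three lemmas, and then give the algorithm.

\begin{proposition}[Feldmann, Issac, and Rai~\cite{FIR}]\label{prop:ecp}
Given an $n$-vertex graph and an integer $p\ge0$, one can find a partition of
size at most $p$, or decide that none exists, in
$2^{\Oh(p^{3/2}\log p)}\cdot\polyn$ time.
\end{proposition}

The first task is to find the independence number.

\begin{lemma}\label{lem:alpha}
In $k^{\Oh(k)}\cdot\polyn$ time, one can compute $\alpha$ or conclude that
$(G,k)$ has no solution.
\end{lemma}

\begin{proof}
Let $H$ be obtained from $G$ by deleting the vertices of all simplicial
cliques. An independent set meets each simplicial clique at most once, and the
vertices $v_S$ can be added to any independent set of $H$. So
$\alpha=|\cS|+\alpha(H)$. Let $R$ consist of one vertex from each twin class of
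$H$. Replacing a vertex of an independent set by a twin keeps the set
independent, so $\alpha(H)=\alpha(H[R])$.

Suppose that there is a solution. By Lemma~\ref{lem:count}, we have
$|\cS|\ge\alpha-k$, that is, $\alpha(H)\le k$. In particular, $H$ has at most
$k$ isolated vertices. Only non-simplicial cliques of the solution meet $V(H)$,
so $\ecp(H)\le2k$. Lemma~\ref{lem:twins}(ii) now gives $|R|\le 4k^2+k$.

Accordingly, we reject if $|R|>4k^2+k$. Otherwise we test all subsets of $R$ of
size at most $k+1$ for independence. We reject if one of size $k+1$ is
independent, and in the remaining case we have found $\alpha(H)$.
\end{proof}

Next we show that whether $\ecp(Q)\le p$ is decided by a small induced subgraph
of $Q$.

\begin{lemma}\label{lem:kernel}
Given a graph $Q$ without isolated vertices and an integer $p\ge0$, one can
compute in polynomial time a set $X\subseteq V(Q)$ with $|X|\le2(p^2+1)^2$ and
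the following property. Every partition of $Q[X]$ of size at most $p$ can be
turned, in polynomial time, into a partition of $Q$ of the same size.
\end{lemma}

\begin{proof}
Suppose first that $Q$ has more than $p^2$ twin classes. Choose $p^2+1$
vertices from different classes. Let $X$ consist of these vertices, a neighbor
of each, and, for each pair of them, a vertex lying in exactly one of their two
closed neighborhoods. Then $|X|\le2(p^2+1)+\binom{p^2+1}{2}\le2(p^2+1)^2$. In
$Q[X]$ the chosen vertices are non-isolated and no two of them are twins. By
Lemma~\ref{lem:twins}(ii), $Q[X]$ has no partition of size at most $p$, so the
property holds vacuously.

Now suppose that $Q$ has at most $p^2$ twin classes. Let $X$ contain
$\min\{|T|,p^2+1\}$ vertices of each class $T$, so that $|X|\le p^2(p^2+1)$.
Given a partition of $Q[X]$ of size at most $p$, we insert the missing vertices
one at a time. Let $Y\supseteq X$ be the current vertex set and let
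$y\in V(Q)\setminus Y$. Then $p\ge1$, as $Q$ is nonempty, and $y$ has
$p^2+1\ge2$ twins in $X$. These twins are pairwise adjacent, so each lies in
some clique of the current partition of $Q[Y]$. By Lemma~\ref{lem:twins}(i),
one of them, say $z$, lies in exactly one clique $C$. Then
$C=N_Q[z]\cap Y=N_Q[y]\cap Y$, so adding $y$ to $C$ gives a partition of
$Q[Y\cup\{y\}]$.
\end{proof}

For $\cF\subseteq\cS$, let $Q_\cF$ be the graph formed by the edges of $G$ that
no clique of $\cF$ covers, together with their endpoints. The last lemma tells
us where to branch.

\begin{lemma}\label{lem:branch}
Let $\cP$ be a partition of $G$, let $\cF\subseteq\cS$, and let
$X\subseteq V(Q_\cF)$. If $\ecp(Q_\cF[X])>|\cP|-|\cF|$, then some
$S\in\cF\setminus\cP$ has at least two vertices in $X$.
\end{lemma}

\begin{proof}
Assume that every $S\in\cF$ with $|S\cap X|\ge2$ belongs to $\cP$. Let $\cP'$
be obtained from $\cP$ by deleting every clique that contains a vertex $v_S$
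with $S\in\cF$. These vertices are independent and non-isolated, so
$|\cP'|\le|\cP|-|\cF|$. Each deleted clique is a subset of a member of $\cF$,
so $\cP'$ still covers every edge of $Q_\cF$ exactly once.

Let $C\in\cP'$, and let $u,w$ be distinct vertices of $C\cap X$. Suppose that
some $S\in\cF$ covers $uw$. Then $S\in\cP$ by our assumption, and so $S=C$,
because $\cP$ covers $uw$ only once. This is impossible, since $v_S\in S$ and
$C$ was not deleted. Hence $uw$ is an edge of $Q_\cF$. The sets $C\cap X$ with
$C\in\cP'$ are therefore cliques of $Q_\cF[X]$ and form a partition of it,
contrary to $\ecp(Q_\cF[X])>|\cP|-|\cF|$.
\end{proof}

We can now prove the theorem, which we repeat for convenience.

\Main*

\begin{proof}
Apply Lemma~\ref{lem:alpha}. Unless it rejects, we know $\alpha$, and we call
\Search$(\cS)$, where \Search{} is the procedure below. If the call ends with
no output, we report that there is no solution.

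\begin{center}
\fbox{\parbox{0.92\textwidth}{
\Search$(\cF)$, for $\cF\subseteq\cS$
\begin{enumerate}
\item If $|\cF|<\alpha-k$, return.
\item If two distinct cliques $S,T\in\cF$ cover a common edge, pick one such
pair, call \Search$(\cF\setminus\{S\})$ and \Search$(\cF\setminus\{T\})$, and
return.
\item Let $p=\alpha+k-|\cF|$, and compute $X$ by Lemma~\ref{lem:kernel} for
$Q_\cF$ and $p$. Apply Proposition~\ref{prop:ecp} to $Q_\cF[X]$ and $p$. If it
finds a partition, turn it into a partition $\mathcal{C}$ of $Q_\cF$, output
$\alpha$ and $\cF\cup\mathcal{C}$, and halt the whole algorithm.
\item Call \Search$(\cF\setminus\{S\})$ for every $S\in\cF$ with
$|S\cap X|\ge2$.
\end{enumerate}}}
\end{center}

\noindent\textbf{Correctness.}
In Step~3, no edge is covered twice by $\cF$, and $\mathcal{C}$ partitions the
remaining edges into at most $p$ cliques. So any output is a solution.

Conversely, let $\cP$ be a solution, and suppose that nothing is output. Among
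the calls \Search$(\cF)$ made with $\cP\cap\cS\subseteq\cF$, take one with
$|\cF|$ minimum. Such calls exist, since the first call is one. By
Lemma~\ref{lem:count}, this call passes Step~1. If Step~2 applies, then $S$ or
$T$ is not in $\cP$. Otherwise Step~3 is run and fails, so
$\ecp(Q_\cF[X])>p\ge|\cP|-|\cF|$. By Lemma~\ref{lem:branch}, one of the cliques
tried in Step~4 is not in $\cP$. In both cases a call is made on a smaller
family that still contains $\cP\cap\cS$, a contradiction.

\medskip\noindent\textbf{Running time.}
Since $|\cS|\le\alpha$, Step~1 limits the recursion depth to $k+1$, and in
Step~3 we have $0\le p\le2k$. Thus $|X|\le2(4k^2+1)^2$. In Step~4, each pair of
vertices lies in at most one clique of $\cF$, so at most $\binom{|X|}{2}$ calls
are made. The search tree therefore has $k^{\Oh(k)}$ nodes. Each node takes
polynomial time, apart from at most one use of Proposition~\ref{prop:ecp} with
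$p\le2k$. Together with Lemma~\ref{lem:alpha}, the total time is
$k^{\Oh(k)}\cdot2^{\Oh(k^{3/2}\log k)}\cdot\polyn
=2^{\Oh(k^{3/2}\log k)}\cdot\polyn$.
\end{proof}

The proof also recovers the more general bound noted in~\cite{FGSS}: an
algorithm for \ECP{} with running time $f(p)\cdot\polyn$, for nondecreasing
$f$, solves \ECPa{} in $k^{\Oh(k)}f(2k)\cdot\polyn$ time. As observed there,
\ECPa{} in turn contains \ECP, by attaching a pendant neighbor to every vertex.

\section{Clique Partition with Few Cliques}\label{sec:ecp}

A reader who accepts Proposition~\ref{prop:ecp} can skip this section. The idea
of guessing a basis is due to Chandran, Issac, and Karrenbauer~\cite{CIK}, and
the sparsity of the basis is due to Feldmann, Issac, and Rai~\cite{FIR}. We use
Lemma~\ref{lem:kernel}, whose proof does not rely on the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:ecp}]
The case $p=0$ is trivial. After deleting isolated vertices and applying
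Lemma~\ref{lem:kernel}, we may assume that the input graph $Q$ has $\Oh(p^4)$
vertices. Encode sets $C_1,\dots,C_p\subseteq V(Q)$, possibly empty, by vectors
$\bfx_v\in\{0,1\}^p$, where the $i$th entry of $\bfx_v$ is $1$ exactly when
$v\in C_i$. The sets form a partition of $Q$ if and only if, for all distinct
vertices $u$ and $v$,
\begin{equation}\label{eq:gram}
\bfx_u\cdot\bfx_v=
\begin{cases}
1&\text{if } uv\in E(Q),\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Suppose that such vectors exist. Choose $Z\subseteq V(Q)$ so that
$(\bfx_z)_{z\in Z}$ is a basis of their span over $\mathbb{Q}$; then $|Z|\le p$.
For $v\notin Z$, condition~\eqref{eq:gram} prescribes the inner product of
$\bfx_v$ with every basis vector. The Gram matrix of a basis is invertible, so
$\bfx_v$ can be recovered from the basis by solving a linear system.

Basis vectors are nonzero, so $Z$ and the basis are determined by the set
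$B=\{(z,i)\mid z\in Z\cap C_i\}$. Let $d_i=|Z\cap C_i|\le p$. Two vertices
share at most one clique, so $\sum_i d_i(d_i-1)\le|Z|^2\le p^2$, and thus
$\sum_i d_i^2\le2p^2$. By the Cauchy--Schwarz inequality,
$|B|=\sum_i d_i\le2p^{3/2}$.

The algorithm tries all $2^{\Oh(p^{3/2}\log p)}$ subsets
$B\subseteq V(Q)\times\{1,\dots,p\}$ of size at most $2p^{3/2}$. Whenever $B$
describes linearly independent vectors, it computes the other vectors as above.
It outputs the corresponding partition if all vectors lie in $\{0,1\}^p$ and
satisfy~\eqref{eq:gram}. Each trial takes polynomial time, and some trial
succeeds exactly when $\ecp(Q)\le p$.
\end{proof}

\end{document}
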